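\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\pr}{pr}

\title{Spectral edges at prescribed points of the reduced Brillouin zone, for every crystal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
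Band structures are commonly computed along the boundary of the reduced Brillouin zone only. This is known to fail for some periodic operators. Is there a crystal symmetry that makes it safe?

We show that there is none. For every crystallographic group in dimension $d\ge2$, the edges of finitely many spectral gaps can be placed exactly at any prescribed interior points of the reduced zone, as simple non-degenerate extrema. We do this for Neumann waveguides and for Schr\"odinger operators with smooth potentials. We also do it, for all $230$ space groups, for the Maxwell operator of a non-magnetic medium made of two isotropic dielectrics. In that case the gaps themselves can be prescribed too. Finally, we prove that the evident necessary conditions describe all norm resolvent limits of symmetric Maxwell operators if and only if the group contains no reflection.
\end{abstract}

\section{Introduction}

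Consider a self-adjoint operator of mathematical physics in $\R^d$, $d\ge2$, whose coefficients are real and invariant under a crystallographic group $G$. We write $gx=A_gx+b_g$ for $g\in G$, denote by $\Lambda$ the lattice of translations in $G$, and put $p=[G:\Lambda]$. By Floquet theory \cite{Ku}, the spectrum is the union of the ranges of the band functions $\lambda_1(k)\le\lambda_2(k)\le\dots$ on the torus $\T=\R^d/\Lambda^*$. These functions are invariant under the Laue group $\cL=\{\pm A_g\}$, and a reduced Brillouin zone is a fundamental domain of $\cL$ in $\T$. In practice one samples only the boundary of this zone. Our question is whether some group $G$ guarantees that this gives the right spectrum and, more generally, where $G$ allows the spectral edges to lie.

Harrison, Kuchment, Sobolev and Winn \cite{HKSW} showed that edges can occur inside the zone. They analyzed two particular $\mathbb Z^2$-periodic graphs, one without point symmetry and one, treated numerically, with a small point group. They transferred the effect to quantum graphs, Neumann waveguides and tubular manifolds, and left the Schr\"odinger and Maxwell operators open. Examples with one direction of periodicity were given in \cite{EKW,BP}. Borisov and Exner \cite{BE} opened small gaps for planar operators with potential walls and a differential perturbation, with one coordinate of the extremal quasimomentum prescribed approximately. The role of the $17$ plane groups was studied numerically in \cite{Maurin}. Band extrema are isolated in the plane \cite{FK} and gap edges are non-degenerate for generic potentials \cite{TY}, but these results do not say where the extrema are. For the three-dimensional Maxwell operator, see \cite{Fi} for the existence of gaps and \cite{CC,Lipton} for high-contrast asymptotics.

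Call $q\in\T$ \emph{regular} if its stabilizer in $\cL$ is trivial. Every interior point of a reduced zone is regular. We say that an edge of a gap is \emph{located at $q$} if it is attained only on the orbit $\cL q$, by a single band function, with a non-degenerate Hessian.

Our first goal is to prove that, for every $G$, the edges of any finite number of gaps can be located at arbitrary regular points. Section \ref{S:graph} contains the discrete models, and Section \ref{S:quantum} turns them into quantum graphs. Section \ref{S:guide} gives the result for waveguides and Schr\"odinger operators (Theorem \ref{T:scalar}). Section \ref{S:maxwell} gives it for Maxwell operators, with prescribed gaps (Theorem \ref{T:maxwell}). Reflections are the main obstacle in both constructions, because a wire that crosses a mirror meets its own image.

Our second goal is to find out whether this obstacle is real. In Section \ref{S:closure} we determine the norm resolvent closure of the $G$-invariant Maxwell operators when $G$ has no reflection, and show that every reflection imposes an additional inequality (Theorem \ref{T:closure}).

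Several ideas are borrowed. The passage from graphs to waveguides follows \cite{HKSW}. Making approximate spectral data exact by a topological argument is the method of Colin de Verdi\`ere \cite{CdV}. Milton and Seppecher \cite{MS} removed crossings from networks at a fixed frequency. The closure problem is modelled on the one solved for elasticity by Camar-Eddine and Seppecher \cite{CS}, and the representation of solenoidal fields by averages of curves goes back to Smirnov \cite{Sm}.

\section{Combinatorial graph models}\label{S:graph}

Fix regular points $q_1^\circ,\dots,q_{2N}^\circ$, not necessarily distinct. The parameter $t=(q_1,\dots,q_{2N})$ runs over a small closed ball $\cK$ centered at $t^\circ=(q_1^\circ,\dots,q_{2N}^\circ)$. We put $\sigma_i=(-1)^{i+1}$. The fiber of a periodic operator $T$ on $k$-quasiperiodic functions is written $T(k)$. Continuity and smoothness in $k$ refer to the usual identification of these functions with periodic ones.

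\subsection{A difference operator with a prescribed edge}

The group $G$ acts on $\ell^2(G;\C^m)$ by left shifts. These commute with the operators $(S_hf)(g)=f(gh)$. Fix a finite generating set $\Sigma$ of $G$.

Let $q\in\R^d$ represent a regular point. Then $G$ acts by $u\mapsto u\circ g^{-1}$ on the real trigonometric polynomials with frequencies in $\cL q$. In the basis of sines and cosines this is a representation $\pi_q$ by real orthogonal matrices of size $|\cL|$, continuous in $q$. Consider the twisted Laplacian
\begin{equation}\label{E:Y}
Y_q=\sum_{h\in\Sigma}(\pi_q(h)S_h-1)^*(\pi_q(h)S_h-1).
\end{equation}

\begin{lemma}\label{L:Y}
There is $c_0>0$ such that $Y_q(k)\ge c_0\dist_\T(k,\cL q)^2$. For $k\in\cL q$ the kernel of $Y_q(k)$ is one-dimensional.
\end{lemma}

\begin{proof}
The substitution $\tilde f(g)=\pi_q(g)f(g)$ turns $Y_q$ into the Laplacian $\Delta_\Sigma=\sum_h(S_h-1)^*(S_h-1)$ of the Cayley graph, acting componentwise. If $f$ has quasimomentum $k$, the component of $\tilde f$ along $e^{i\xi\cdot x}$ has quasimomentum $k-\xi$. Hence
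\[
Y_q(k)\cong\bigoplus_{\xi\in\cL q}\Delta_\Sigma(k-\xi).
\]
The Cayley graph is connected, so $\ker\Delta_\Sigma(0)$ consists of the constants. Summing differences along a path from $g$ to its translate by a basis vector $a$ of $\Lambda$ gives $\Delta_\Sigma(k)\ge c|e^{ik\cdot a}-1|^2$ with $c>0$. Finally, the points $\xi$ are distinct in $\T$ because $q$ is regular.
\end{proof}

Choose $c>0$ with $c\|Y_q\|<1/3$ for all $q$, and put
\begin{equation}\label{E:Yt}
Y^t=\bigoplus_{i=1}^{2N}(-i+\sigma_icY_{q_i}).
\end{equation}
The intervals $(-2j,-2j+1)$, $j=1,\dots,N$, are gaps of $Y^t$, and the edge $-i$ is located at $q_i$.

\subsection{From approximate to exact positions}

In the next lemma all functions are $\cL$-invariant in $k$ and continuous on $\cK\times\T$. Those with index $i$ have two $k$-derivatives, continuous in $(t,k)$, on a fixed neighborhood of $(t^\circ,q_i^\circ)$.

\begin{lemma}\label{L:exact}
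For $i=1,\dots,2N$, let $f_i^t(k)$ attain its minimum only on $\cL q_i$, with a non-degenerate Hessian. Let $f_{i,n}^t\to f_i^t$ uniformly in $(t,k)$, and with two $k$-derivatives on that neighborhood. Then for large $n$ there is $t\in\cK$ such that each $f_{i,n}^t$ attains its minimum only on $\cL q_i^\circ$, with a non-degenerate Hessian.

If the numbers $y_i=\min f_i^t$ are additional coordinates of $t$, one can also achieve $\min f^t_{i,n}=y_i^\circ$.
\end{lemma}

\begin{proof}
Choose small balls $U_i$ centered at $q_i^\circ$. Shrink $\cK$ so that $q_i$ stays well inside $U_i$ and the Hessian of $f_i^t$ is uniformly positive on $U_i$. For large $n$, the function $f^t_{i,n}$ has a positive Hessian on $U_i$ and attains its minimum only in $\cL U_i$. So it does so on the orbit of a single point $q_i'(t)\in U_i$.

The map $t\mapsto t'=(q_i'(t))_i$ is continuous and tends uniformly to the identity. This remains true when the minimal values are appended to $t$ and $t'$. For large $n$, Brouwer's theorem gives a fixed point of $t\mapsto t^\circ+t-t'$ in $\cK$, and there $t'=t^\circ$.
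\end{proof}

\subsection{Removing crossings and signs}

The entries of $Y^t$ have both signs, and its graph need not embed $G$-invariantly in $\R^d$. Auxiliary vertices cure both defects. Let $Y^t$ act on $\ell^2(G;\C^m)$.

\begin{lemma}\label{L:embed}
There is a connected, locally finite, $G$-invariant graph $\Gamma$, embedded in $\R^d$ with straight edges that have trivial stabilizers, with the following property. Its vertices carry real symmetric $G$-invariant matrices, continuous in $t$,
\[
J^t=\begin{pmatrix}A&B\\B^*&X\end{pmatrix},\qquad X\text{ invertible},\qquad A-BX^{-1}B^*=Y^t,
\]
whose off-diagonal entries are positive on the edges of $\Gamma$ and zero elsewhere.
\end{lemma}

\begin{proof}
Identify $G\times\{1,\dots,m\}$ with $m$ generic orbits in $\R^d$. Up to a diagonal matrix, $Y^t$ is a finite sum of terms $y(t)\sum_g(\delta_{gu}\delta_{gv}^*+\delta_{gv}\delta_{gu}^*)$ with $u\ne v$. Add terms with $y=0$ to make the resulting graph connected. For each term, draw a generic polygonal arc with short sides from $u$ to $v$, together with all its images under $G$.

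Points whose stabilizer is neither trivial nor generated by one reflection form a set of codimension at least two, so the arcs avoid them. Apart from their ends, the arcs meet only in double points, where two non-parallel straight pieces cross. On a mirror, these two pieces are images of each other.

We now make three $G$-invariant replacements. Each adds vertices that carry an invertible block, and the Schur complement of this block restores the previous off-diagonal entries. We adjust the old diagonal entries so that they are restored as well.

1. Subdivide each arc at its bends and at a fixed small distance on both sides of each double point. Give the new vertices the diagonal entry $3$, and give all edges of the path but the first the weight $1$. The inner tridiagonal block is invertible, and the corner entry of its inverse is non-zero. So a fixed multiple of $y(t)$ on the first edge reproduces the entry $y(t)$.

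2. Each crossing now consists of the two diagonals, of weight $1$, of a small rectangle. Replace them by a central vertex with diagonal entry $-1$, four spokes of weight $1$, and the four sides of the rectangle with weight $-1$. Eliminating the center adds $1$ to every entry between the corners. This cancels the sides and restores the diagonals.

3. Write the weight of each edge as $y_+-y_-$, with $y_\pm>0$ continuous in $t$. Replace the edge by two nearby paths of two edges each, with weights $\sqrt{y_\pm}$ and with diagonal entries $\mp1$ at their middle vertices. The only edges that had a non-trivial stabilizer were sides of rectangles perpendicular to a mirror. For these, put the middle vertices on the mirror.

Successive Schur complements of invertible blocks compose, which proves the lemma.
\end{proof}

Now put
\[
J^t_\eta=\begin{pmatrix}\eta^2A&\eta B\\ \eta B^*&X\end{pmatrix},\qquad \eta>0 .
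\]
A small number $\eta^2y$ is an eigenvalue of $J_\eta^t(k)$ if and only if $y$ is an eigenvalue of the fiber of $A-B(X-\eta^2y)^{-1}B^*$. Thus, as $\eta\to0$, a group of $mp$ consecutive eigenvalues of $\eta^{-2}J^t_\eta(k)$ converges uniformly to the eigenvalues of $Y^t(k)$, and the others tend to $\pm\infty$. Where the limit is simple, the $k$-derivatives converge too, by the implicit function theorem.

\section{Quantum graph models}\label{S:quantum}

By the Perron--Frobenius theorem, $J_\eta^t\psi=z_0\psi$ for a positive $G$-invariant vector $\psi$, with $\psi$ and $z_0$ continuous in $t$. Give the edge $e=(u,v)$ of $\Gamma$ the weight $c_e=\psi_u(J_\eta^t)_{uv}\psi_v>0$. Fix $M$ so large that $M\psi_v^2>\sum_{e\ni v}c_e$ and $M>\|z_0-J_\eta^t\|$ for all $v$ and $t$. At each vertex $v$, attach pendant edges in generic directions, $G$-invariantly, with total weight $M\psi_v^2-\sum_{e\ni v}c_e$.

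All edges have trivial stabilizers. We can therefore insert smooth meanders into their middle parts, $G$-invariantly and without creating intersections. We do this so that the edges of $\Gamma$ get a common length $\ell$ and the pendant edges get length $\ell/2$.

On this metric graph, consider the operator with the form $\sum c_e\int_e|u'|^2$ on continuous functions, in the space with squared norm $\sum c_e\int_e|u|^2$. Let $0<\omega\ell<\pi$. A solution of $-u''=\omega^2u$ with Neumann conditions at the free ends is determined by its values $\varphi_v$ at the vertices of $\Gamma$. The Kirchhoff conditions become
\[
\sum_{e=(u,v)}c_e(\varphi_v-\varphi_u)=(1-\cos\omega\ell)M\psi_v^2\varphi_v,
\]
that is, $(z_0-J^t_\eta)(\psi\varphi)=M(1-\cos\omega\ell)\psi\varphi$. Hence the function
\begin{equation}\label{E:Z}
Z^t_\eta(\lambda)=\eta^{-2}\bigl(z_0-M(1-\cos\ell\sqrt\lambda)\bigr),\qquad 0\le\lambda<\pi^2/\ell^2,
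\end{equation}
which has a negative derivative, maps the Bloch eigenvalues of the quantum graph in this range onto those of $\eta^{-2}J^t_\eta(k)$, with multiplicities.

\section{Neumann waveguides and Schr\"odinger operators}\label{S:guide}

Fatten the metric graph to a smooth connected $G$-invariant domain $\Omega^t_r$. It consists of tubes of radius $rc_e^{1/(d-1)}$ around the edges, and of vertex regions that are $r$-independent shapes scaled by the factor $r$. For fixed $r$, we take the domains $\Omega_r^t$ to be images of one domain under $G$-equivariant diffeomorphisms that depend continuously on $t$.

As $r\to0$, each Neumann band function of $\Omega^t_r$ converges to the corresponding band function of the quantum graph \cite{RS,KZ,EP}. We recall the min-max argument, which shows that the convergence is uniform in $(t,k)$. Divide all integrals over $\Omega_r^t$ by the volume of the $(d-1)$-ball of radius $r$. For the upper bound, make a function on the graph constant near the vertices and extend it constantly across the tubes. For the lower bound, replace $u$ by its averages over cross-sections. By the Poincar\'e and trace inequalities on the scale $r$, the squared $L^2$-norm changes by $O(r)\|u\|_{H^1}^2$. The averages at the ends of the tubes differ from the average over the adjacent vertex region by $O(r^{1/2})\|u\|_{H^1}$, so adding linear functions of this size restores continuity.

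The next lemma passes from waveguides to potentials.

\begin{lemma}\label{L:potential}
For fixed $r$ there are smooth positive $G$-invariant functions $\rho_n^t$, continuous in $t$, such that each band function of $-\Delta+\Delta\rho_n^t/\rho_n^t$ converges to the corresponding Neumann band function of $\Omega=\Omega_r^t$, uniformly in $(t,k)$.
\end{lemma}

\begin{proof}
The operator $-\Delta+\Delta\rho/\rho$ is unitarily equivalent to the operator with the form $\int\rho^2|\nabla u|^2$ in $L^2(\rho^2dx)$. It suffices to find continuous positive weights $\rho$, since radial mollification changes such a weight by a factor uniformly close to $1$.

Let $\rho$ be the periodic continuous function that equals $1$ in $\Omega$ and solves $\Delta\rho=n\rho$ in the complement $\Omega^c$. Then $0<\rho\le1$. With integrals taken over a period, $\rho$ minimizes $\int_{\Omega^c}(|\nabla\rho|^2+n\rho^2)$, and a boundary layer shows that the minimum is $O(\sqrt n)$. So $\rho\to0$ in $L^s(\Omega^c)$ for all $s<\infty$.

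Let $u$ be quasiperiodic. Write $u=\tilde u+w$, where $\tilde u$ is the image of $u|_\Omega$ under a bounded $H^1$-extension operator that commutes with $\Lambda$. Since $w=0$ in $\Omega$, integration by parts gives
\[
\int\rho^2|\nabla w|^2=\int|\nabla(\rho w)|^2+n\int\rho^2|w|^2\ge n\int\rho^2|w|^2 .
\]
Applying the Sobolev and H\"older inequalities to $\tilde u$, we get
\[
\int_{\Omega^c}\rho^2|u|^2\le o(1)\int\rho^2(|\nabla u|^2+|u|^2).
\]
Restriction to $\Omega$ now gives the lower bound for the eigenvalues. Extensions of the Neumann eigenfunctions, which are uniformly bounded in $H^2$, give the upper bound.
\end{proof}

\begin{theorem}\label{T:scalar}
Let $G$ be any crystallographic group in $\R^d$, $d\ge2$, and let $q_1^\circ,\dots,q^\circ_{2N}$ be regular. Each of the following classes contains an operator with gaps $(e_1,e_2),\dots,(e_{2N-1},e_{2N})$, where $e_1<\dots<e_{2N}$, such that $e_i$ is located at $q_i^\circ$ for all $i$:
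\begin{enumerate}
\item[(a)] Neumann Laplacians in smooth connected $G$-invariant domains;
\item[(b)] operators $-\Delta+V$ in $\R^d$ with smooth real $G$-invariant $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases the fibers have the form $\int\rho^2|(\nabla+ik)u|^2$ in $L^2(\rho^2dx)$, with $\rho=1_\Omega$ in case (a). A complex shift $\xi$ of $k$ changes this form by at most $2|\xi|\,\|(\nabla+ik)u\|\,\|u\|+|\xi|^2\|u\|^2$, whatever $\rho$ is. So a simple eigenvalue extends to a bounded holomorphic function on a ball, with radius and bound depending only on its size and its distance from the other eigenvalues \cite[Chapter VII]{Kato}. Near simple eigenvalues, uniform convergence and continuity in $t$ therefore carry over to all $k$-derivatives.

Choose $\eta$ small, then $r$ small, and in case (b) then $n$ large. The function \eqref{E:Z} maps $mp$ consecutive band functions of the resulting operators to functions that are arbitrarily close to those of $Y^t$. The closeness is uniform, and holds with derivatives where the limit is simple. The neighboring band functions stay separated from this group.

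Apply Lemma \ref{L:exact}, taking for $f_i^t$ the band function of \eqref{E:Yt} that carries the edge $-i$, multiplied by $\sigma_i$. The gaps stay open and the edges stay simple by uniform convergence. Since \eqref{E:Z} has a negative derivative, it reverses the order of the edges and preserves their positions and non-degeneracy.
\end{proof}

\section{Maxwell operators}\label{S:maxwell}

Now let $d=3$. A \emph{$G$-crystal} is a scalar $G$-invariant function $\eps>0$ with $\eps^{\pm1}\in L^\infty$. Let $M_\eps$ be the operator with the form $\int\eps^{-1}|\curl H|^2$ in $L^2(\R^3;\C^3)$. It commutes with $(U_gH)(x)=A_gH(g^{-1}x)$ and with the orthogonal projection $P$ onto divergence-free fields. The Maxwell operator is its restriction to $\Ran P$. As is well known, the band functions extend continuously from $\T\setminus\{0\}$ to $\T$, with $\lambda_1(0)=\lambda_2(0)=0<\lambda_3(0)$.

\begin{theorem}\label{T:maxwell}
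Let $G$ be any crystallographic group in $\R^3$, let $q_1^\circ,\dots,q_{2N}^\circ$ be regular, and let $0<e_1<\dots<e_{2N}$ be arbitrary. There is a two-valued $G$-crystal for which each $(e_{2j-1},e_{2j})$ is a gap of the Maxwell operator, and $e_i$ is located at $q_i^\circ$ for all $i$.
\end{theorem}

For $k\ne0$ in $\T$, let $K_\eps(k)$ be the inverse of $M_\eps(k)$ on $\Ran P(k)$, extended by zero. Its non-zero eigenvalues are $1/\lambda_j(k)$. For $H\in\Ran P(k)$,
\begin{equation}\label{E:dual}
\langle K_\eps(k)H,H\rangle=\min\Bigl\{\int_{\R^3/\Lambda}\eps|E|^2:\ E\text{ is $k$-quasiperiodic},\ \curl E=H\Bigr\}.
\end{equation}
Indeed, $E=\eps^{-1}\curl K_\eps H$ is a competitor, and $\eps E$ is orthogonal to all gradients.

\subsection{Closed dielectric wires}

Fix a \emph{chamber} $\cC$, that is, a component of the complement of the mirrors of $G$. If $G$ has no reflection, then $\cC=\R^3$.

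\begin{definition}
A \emph{model} is an operator $T=\sum_i\sum_{g\in G}\langle\,\cdot\,,U_gw_i\rangle U_gw_i$, where the generators $w_i$ are finitely many real, compactly supported $L^2$ fields that vanish outside $\cC$.
\end{definition}

\begin{proposition}\label{P:wires}
Let $T^t$, $t\in\cK$, be models whose generators are supported in a fixed ball and are $L^2$-continuous in $t$. There are two-valued $G$-crystals $\eps_n^t$ and numbers $\eta_n\to0$ such that $K_n^t=K_{\eps_n^t}$ satisfies
\begin{equation}\label{E:two}
PT^tP-\eta_n\le K^t_n\le PT^tP+\eta_n+\eta_n(-\Delta)^{-1}
\end{equation}
in every fiber $k\ne0$. On compact subsets of $\T\setminus\{0\}$, all $k$-derivatives of $K_n^t(k)$ are continuous in $(t,k)$ and converge uniformly to those of $PT^tP(k)$.
\end{proposition}

\begin{proof}
Each generator will be imitated by one long, thin, closed wire.

Let the supports lie in an open ball $B'$, and let $B$ be the concentric ball with radius larger by $1$. Let $\cH$ be the space of divergence-free fields in $L^2(B)$. Every $H\in\cH$ equals $\curl E$ in $B$, where $E\in H^1(\R^3)$ is given by a real bounded linear map of $H$ \cite[Chapter I]{GR}. For a smooth domain $D\Subset B$ put
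\[
\mathcal E_D(H)=\min_\varphi\|E-\nabla\varphi\|^2_{L^2(D)} .
\]
This does not depend on the choice of $E$.

A partition of unity in $t$ lets us replace the form $\sum|\langle H,w_i^t\rangle|^2$ by $\sum\theta_i(t)|\langle H,w_i\rangle|^2$, with fixed fields $w_i$ and continuous $\theta_i>0$. The error is arbitrarily small in norm. We shall see in Step 4 that such errors are harmless.

\smallskip\noindent\emph{Step 1: averaged polygons.}
Let $\mathcal O$ be the set of points of $B'\cap\cC$ with trivial stabilizer. It is a convex open set minus finitely many lines and points, so it is connected. Call a closed ball $b\subset\mathcal O$ \emph{good} if $gb\cap b=\emptyset$ for all $g\ne1$. A \emph{chain} is a finite cyclic sequence of balls in which any two consecutive balls lie in a common good ball.

Given a chain, choose one point in each ball, uniformly and independently. Let $\Phi(H)$ be the expected circulation of $E$ around the resulting closed polygon. The point at a given fraction of a side has a uniformly bounded density, so $|\Phi(H)|\le C\|E\|_{L^2}$.

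The expected integral along a side changes sign when its two balls are exchanged. We may therefore reverse a chain, or join two chains by a path of balls traversed in both directions. So the functionals $\Phi$ form an additive group, and their real multiples are dense in their real span.

Suppose that they all vanish at $H$. By Lebesgue differentiation, $E$ has zero circulation around almost every triangle in a good ball. Mollifying $E$, we get $H=0$ in $\mathcal O$, and so $\langle H,w_i\rangle=0$. By the Hahn--Banach theorem we may replace $\langle H,w_i\rangle$ by $c_i\Phi_i(H)$, with some chain and some $c_i\ne0$. The error is again arbitrarily small in norm.

\smallskip\noindent\emph{Step 2: one long curve.}
Repeat each ball of the $i$th chain twice, which does not change $\Phi_i$. Run through this chain $n$ times, and choose all vertices independently, for all $i$. We get closed polygons $\gamma_i(\tau)$ with $O(n)$ sides, parametrized linearly between consecutive integers. Put
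\[
\zeta=n^{-3},\qquad\vartheta=n^{-30},\qquad r=n^{-38},
\]
and let $E_r$ be the convolution of $E$ with a standard mollifier of radius $r$. We claim that the following hold with probability tending to $1$:
\begin{enumerate}
\item[(i)] the functional $n^{-1}\oint_{\gamma_i}E_r-\Phi_i(H)$ has norm $o(1)$ on $\cH$;
\item[(ii)] every convex combination of two consecutive side vectors has length at least $\zeta$;
\item[(iii)] $|\gamma_i(\tau)-g\gamma_j(\tau')|\ge\zeta$, unless $i=j$, $g=1$ and $|\tau-\tau'|<1/2$ modulo the period.
\end{enumerate}

For any segment in $B$ we have $|\int E_r\cdot dl|^2\le C\log(1/r)\|E\|_{H^1}^2$. Indeed, the modulus of the Fourier transform of its length measure is a square integrable function of the longitudinal frequency alone, and $\int_{\R^2}(1+|\xi|^2)^{-1}(1+r|\xi|)^{-2}d\xi=O(\log(1/r))$. Sides without a common vertex are independent. So the random functional $n^{-1}\oint E_r$ has variance $O(n^{-1}\log n)$ in the Hilbert space $\cH^*$. Its mean is within $O(r)$ of $\Phi_i$. This proves (i).

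In (iii) only finitely many $g$ matter. If $i=j$, $g\ne1$ and the two sides share a vertex, then both sides lie in one good ball, and the distance is bounded below by a constant. In all other cases, some vertex enters $\gamma_i(\tau)-g\gamma_j(\tau')$ multiplied by an orthogonal matrix and by a number bounded away from zero. Hence this vector has a bounded density. It is also uniformly Lipschitz in $(\tau,\tau')$. A union bound over a $\zeta$-net shows that (iii) fails with probability $O(n^2\zeta^{-2}\zeta^3)=O(1/n)$. In the same way, (ii) fails with probability $O(n\zeta^{-1}\zeta^3)$.

Fix such polygons and mollify them in $\tau$ with an even kernel of radius $\vartheta$, keeping the name $\gamma_i$. The curve moves by $O(\vartheta)$, and only for $\tau$ within $\vartheta$ of an integer. By Stokes' theorem, $n^{-1}\oint E_r$ changes by $O(\vartheta^2r^{-3/2})\|H\|=O(n^{-3})\|H\|$, so (i) survives. By (ii) and (iii),
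\[
|\gamma_i(\tau)-\gamma_i(\tau')|\ge\tfrac12\zeta\min(1,|\tau-\tau'|),\qquad|\gamma_i''|\le C/\vartheta .
\]
Thus a point $y$ of the curve lies within $Cn^{36}|x-y|^2$ of the tangent line at any other point $x$. By \cite[Theorem 4.18]{Fe}, the curve has an embedded normal tube of radius $cn^{-36}$, which is much larger than $r$. The tubes of radius $2r$ around all the curves $g\gamma_i$ are pairwise disjoint.

\smallskip\noindent\emph{Step 3: a thin tube.}
Let $D$ be the tube of radius $\varrho\le r$ around $\gamma=\gamma_i$, and let $\ell=O(n)$ be the length of $\gamma$. Let $\pr:D\to\gamma$ be the nearest point map, whose derivative has norm $1+o(1)$. Let $\alpha(x)$ be the arclength coordinate of $\pr x$, defined modulo $\ell$.

Apply the homotopy formula for $1$-forms along the segments from $\pr x$ to $x$. It shows that $E_r-\pr^*E_r$ is a gradient plus a field bounded by
\[
Cr\sup_{|y-x|\le r}|\curl E_r(y)|\le Cr^{-2}\int_{|y-x|\le2r}|H|\,dy .
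\]
By Young's inequality this field has $L^2$-norm $O(r)\|H\|$, and so has $E-E_r$. Also, $\pr^*E_r$ differs from $(\oint_\gamma E_r)\nabla\alpha/\ell$ by a gradient.

The squared distance in $L^2(D)$ from $\nabla\alpha/\ell$ to the gradients is $(1+o(1))\pi\varrho^2/\ell$. The upper bound follows from $|D|=\pi\varrho^2\ell$. For the lower bound, use the field equal at $x$ to the unit tangent of $\gamma$ at $\pr x$. It is divergence-free and tangent to $\partial D$, hence orthogonal to gradients. Its squared norm is $|D|$, and its scalar product with $\nabla\alpha/\ell$ is $\pi\varrho^2$. Consequently
\[
\mathcal E_D(H)^{1/2}=(1+o(1))\Bigl(\frac{\pi\varrho^2}{\ell}\Bigr)^{1/2}\Bigl|\oint_\gamma E_r\Bigr|+O(r)\|H\| .
\]
Put $\kappa=n^{-1/2}r^{-2}$, and define $\varrho=\varrho_i(t)$ by $\kappa\pi\varrho^2/\ell=\theta_i(t)c_i^2/n^2$. Then $\varrho^2=O(n^{-1/2}r^2)$, so indeed $\varrho\le r$. Since $\kappa r^2\to0$, property (i) gives for the corresponding tubes $D_i$
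\begin{equation}\label{E:rankone}
\kappa\,\mathcal E_{D_i}(H)=\theta_i(t)|c_i\Phi_i(H)|^2+o(1)\|H\|^2,
\end{equation}
uniformly in $t$ and $H\in\cH$.

\smallskip\noindent\emph{Step 4: the background.}
Let $\iota_gH=(U_g^{-1}H)|_B$, where $g$ runs over representatives of $G/\Lambda$. Let $K^0(k)$ be the operator on $\Ran P(k)$ with the form $\kappa\sum_{i,g}\mathcal E_{D_i}(\iota_gH)$. By \eqref{E:rankone} and the two earlier replacements,
\[
K^0-PT^tP=P\sum_g\iota_g^*Z\iota_g\,P,
\]
where $Z$ acts in $L^2(B)$, is independent of $k$, and has arbitrarily small norm. So this difference is small uniformly in $k$, and its derivatives are small on compact subsets of $\T\setminus\{0\}$.

Now fix $n$, put $D=\bigcup_{g\in G,\,i}gD_i$, and let $\eps=\delta+\kappa1_D$ with $0<\delta\le1$. The constants below may depend on $n$, but not on $\delta$ or $t$. By \eqref{E:dual}, $K_\eps\ge K^0$. For an upper bound, start from $E=\curl(-\Delta)^{-1}H$. On each tube, take the minimizing $\varphi$ with mean zero and extend it boundedly in $H^1$ to a function supported in the tube of radius $2r$. Do this quasiperiodically. Testing \eqref{E:dual} with $E-\nabla\varphi$ gives
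\[
K^0\le K_\eps\le K^0+C\delta(-\Delta)^{-1}.
\]
For small $\delta$ this is \eqref{E:two}.

Next we bound the $k$-derivatives uniformly in $\delta$. Choose a smooth map $\Theta:\R^3\to\R^3$ that is constant on each tube of radius $r$, with $\Theta(x)-x$ periodic. On periodic functions define $A(k)=\eps^{1/2}(\nabla+i\nabla(k\cdot\Theta))$. Then \eqref{E:dual} is the squared distance from $\eps^{1/2}e^{-ik\cdot\Theta}E$ to $\Ran A(k)$. Since $\nabla\Theta=0$ on $D$,
\[
\|(A(k')-A(k))u\|\le C\delta^{1/2}|k'-k|\,\|u\|\le\frac{C|k'-k|}{\dist(k,\Lambda^*)}\|A(k)u\| .
\]
So $A(k')(A(k)^*A(k))^{-1/2}$ is affine in $k'$, is an isometry at $k'=k$, and has slope bounded independently of $\delta$. The derivatives of the projection onto its range, and hence those of $K_\eps$, are therefore bounded independently of $\delta$ and $t$, locally in $k\ne0$. By interpolation they converge to those of $K^0$ as $\delta\to0$.

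Finally, with $P^\perp=1-P$ and the compact operator $\mathcal B=\curl(-\Delta)^{-1}$ in the fiber,
\[
K_\eps=\mathcal B^*\bigl(\eps-\eps P^\perp(P^\perp\eps P^\perp)^{-1}P^\perp\eps\bigr)\mathcal B .
\]
The middle factor is strongly continuous in $t$, so $K_\eps$ is norm continuous in $t$. By interpolation, so are its derivatives.
\end{proof}

\subsection{Long waves}

The last term of \eqref{E:two} is not small near $k=0$, where the two acoustic branches could run through the intended gaps. The next two lemmas prevent this.

\begin{lemma}\label{L:long}
Let $T^t(k)\ge0$ be norm continuous in $(t,k)$, and suppose that $T^t(0)$ equals a number $L>0$ on constant fields. If $K_n^t\ge0$ satisfies \eqref{E:two}, then
\[
\limsup_{n\to\infty}\ \sup_{t,\ k\ne0}\bigl\|(1+K^t_n(k))^{-1}-(1+PT^tP(k))^{-1}\bigr\|\le1/L .
\]
\end{lemma}

\begin{proof}
Take $k$ in the first Brillouin zone and work in $\Ran P(k)$. If $|k|\ge\eta_n^{1/4}$, then $\|K_n^t-PT^tP\|=O(\eta_n^{1/2})$.

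Otherwise, let $\Pi$ be the projection onto the plane waves $e^{ik\cdot x}c$, $c\in\C^3$. It commutes with $P$, and $(-\Delta)^{-1}\le C+|k|^{-2}\Pi$. By continuity, $PT^tP$ is within $o(1)$ of $K'=L\Pi+(1-\Pi)PT^tP(1-\Pi)$. Hence
\[
K'-o(1)\le K^t_n\le K'+o(1)+\eta_n|k|^{-2}\Pi .
\]
Both bounds commute with $\Pi$. Under $x\mapsto(1+x)^{-1}$, both go to within $1/L+o(1)$ of $(1+K')^{-1}$. This function reverses operator inequalities, which proves the claim.
\end{proof}

Take the barycentric subdivision of the Voronoi tiling of a $G$-orbit. An element of $G$ that preserves one of its tetrahedra fixes the four vertices, and so is the identity. In particular, no mirror cuts a tetrahedron. Hence the orthogonal projection $F$ onto fields that are constant on each tetrahedron is a model. Let $Q(k)$ be the orthogonal projection onto the sum of $\Ran F(k)$ and the gradients of $k$-quasiperiodic functions.

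\begin{lemma}\label{L:F}
The projection $Q(k)$ is norm continuous for all $k$. For $k\ne0$, the operator $PFP(k)$ has constant rank $\nu\ge1$, and its non-zero eigenvalues are bounded below by a positive constant.
\end{lemma}

\begin{proof}
The map $(\varphi,f)\mapsto\nabla\varphi+f$, defined on quasiperiodic $\varphi\in H^1$ and $f\in\Ran F(k)$, is continuous in $k$ and has closed range. Its kernel corresponds to the continuous piecewise affine quasiperiodic functions. For every $k$, including $0$, the dimension of this kernel is the number of vertices modulo $\Lambda$. So the projection onto the range is continuous, and the map has a uniformly bounded right inverse on its range. For $k\ne0$, the kernel of $P$ on $\Ran F(k)$ has the same dimension, so the rank is constant. It is positive, since a field supported in one tetrahedron and constant there is not a gradient unless it is zero.

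Write $u\in\Ran PF(k)$ as $\nabla\varphi+f$ with $\|f\|\le C\|u\|$. Then $\|u\|^2=\langle f,u\rangle\le C\|u\|\,\|Fu\|$, which is the lower bound.
\end{proof}

\subsection{Coupling across mirrors}

Our wires stay inside chambers, but $P$ is non-local and couples them. The group $G$ is generated by the reflections in the walls of $\cC$ together with the stabilizer of $\cC$ \cite[Chapter V, \S3]{Bo}. So we may take $\Sigma=\Sigma_0\cup\Sigma_1$, where $\Sigma_0$ contains $1$ and preserves $\cC$, and $\Sigma_1$ consists of wall reflections.

\begin{lemma}\label{L:gram}
Let the operators
\begin{equation}\label{E:gram}
\mathcal G^t=\sum_{h\in\Sigma_0}(a_h+a_h'S_h)^*(a_h+a'_hS_h)+\sum_{s\in\Sigma_1}a_s^*(1-S_s)a_s
\end{equation}
on $\ell^2(G;\C^m)$ be positive definite, where $a_h,a_h',a_s$ are real $m\times m$ matrices, continuous in $t$. Let $z_1^t(k)\ge\dots\ge z^t_{mp}(k)$ be the eigenvalues of $\mathcal G^t(k)$. Then there are two-valued $G$-crystals $\eps_n^t$, with band functions continuous in $t$, such that
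\[
\lambda_\nu\to0,\qquad1/\lambda_{\nu+j}\to z_j^t\quad(1\le j\le mp),\qquad\lambda_{\nu+mp+1}\to\infty,
\]
uniformly in $(t,k)$. Near any $(t,k)$ with $k\ne0$ at which $z_j^t$ is simple, the $k$-derivatives of $1/\lambda_{\nu+j}$ are continuous in $(t,k)$ and converge as well.
\end{lemma}

\begin{proof}
For each $h\in\Sigma_0$, choose $m$ points of $\cC$ with trivial stabilizer. For each $s\in\Sigma_1$, choose $m$ points of the corresponding wall with stabilizer $\{1,s\}$. Take all these points in distinct orbits. We attach a real compactly supported field $v_x$ to each of them.

At an interior point, let $v_x$ be smooth, non-zero and divergence-free. At a wall point, let $v_x$ equal $\nabla\varphi$ on the side of the mirror containing $\cC$, and zero on the other side. Here $\varphi\in C_0^\infty$ is even under $s$, and its restriction to the mirror is non-zero with integral zero. Then $\curl v_x\ne0$, so $Pv_x\ne0$. Also $v_x+U_sv_x=\nabla\varphi$, so
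\[
PU_sv_x=-Pv_x .
\]
In both cases $\int v_x=0$. Normalize so that $\|Pv_x\|_{L^2(\R^3)}=1$. Then apply a unitary dilation about $x$ that shrinks the support into a ball of radius $r$. Put $V_xf=\sum_gf(g)U_gv_x$.

We claim that, as $r\to0$,
\begin{equation}\label{E:limit}
FPV_x\to0,\qquad V_x^*PV_y\to
\begin{cases}0,&x\ne y,\\ 1,&x=y\text{ interior},\\ 1-S_s,&x=y\text{ on the wall of }s,\end{cases}
\end{equation}
uniformly in $k\ne0$, and with all derivatives locally in $k\ne0$.

The convolution kernel of $P(k)$ is harmonic away from $\Lambda$, and near $0$ it differs from the kernel of $P$ by a harmonic function. As distributions, these kernels are bounded and smooth in $k\ne0$. Harmonicity turns this into locally uniform pointwise bounds. Since $\|v_x\|_{L^1}=O(r^{3/2})$, only the scalar products in $L^2(\R^3)$ of fields with a common center survive. This gives the second limit. For the first, note that $P(k)$ is continuous at $k=0$ except on the three-dimensional space $\Ran\Pi$. So $P(k)F(k)$ maps the unit ball into a precompact subset of $L^2$ that is independent of $k$. Locally in $k\ne0$, so does each of its derivatives. The elements of such a set are uniformly small in $L^2$ on balls of radius $r\to0$. This proves \eqref{E:limit}.

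Assign the $m$ rows of $a_h+a_h'S_h$, or of $a_s$, to the corresponding $m$ points, and let $c_x$ be the row assigned to $x$. Put
\[
W=\sum_xV_xc_x,\qquad T^t=LF+WW^* .
\]
Since $\Sigma_0$ preserves $\cC$, the operator $T^t$ is a model for small $r$. Since $\int v_x=0$, we have $T^t(0)=L$ on constant fields.

The non-zero eigenvalues of $PT^tP(k)$ are those of the fiber of $(\sqrt LF,W)^*P(\sqrt LF,W)$. By \eqref{E:limit}, this operator tends to $LFPF\oplus\mathcal G^t$. By Lemma \ref{L:F}, the first summand has $\nu$ eigenvalues that are at least $cL$, and its other eigenvalues are zero. It remains to take $L$ large, then $r$ small, and then to apply Proposition \ref{P:wires} and Lemma \ref{L:long}.
\end{proof}

In \eqref{E:gram} the coefficient of $1-S_s$ is positive semidefinite, whereas in $Y_q$ it is indefinite. We repair this with an auxiliary mode whose even and odd parts lie on opposite sides of all the prescribed gaps.

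\begin{proof}[Proof of Theorem \ref{T:maxwell}]
Add to $t$ coordinates $\mu_i$ close to $1/e_i$. Choose $I=[z_-,z_+]\subset(0,\infty)$ containing all the $\mu_i$ in its interior. For $s\in\Sigma_1$ put $D_s=z_-/2+z_+(1-S_s)$. Its spectrum consists of one point below $I$, where $S_s=1$, and one point above $I$, where $S_s=-1$. So for $\mu\in I$,
\[
(D_s-\mu)^{-1}=\beta_0(\mu)+\beta(\mu)(1-S_s),\qquad\beta(\mu)>0 .
\]
Fix $0<c<\frac12\min_I\beta$. For $(\mu,q,\sigma)=(\mu_i,q_i,\sigma_i)$ and small $\eta>0$, consider the operator
\[
\mathcal G_i=\begin{pmatrix}\mu+\eta^2\sum_s(D_s-\mu)^{-1}+\sigma c\eta^2Y_q&\eta\,(1,\dots,1)\\[2pt] \eta\,(1,\dots,1)^*&\bigoplus_sD_s\end{pmatrix}
\]
on $1+|\Sigma_1|$ copies of $\ell^2(G;\C^{|\cL|})$.

We check that $\mathcal G_i$ has the form \eqref{E:gram}. The term of \eqref{E:Y} with $s\in\Sigma_1$ equals $2-2\pi_q(s)+2\pi_q(s)(1-S_s)$. So the coefficient of $1-S_s$ in $\mathcal G_i$ is block diagonal, with the non-zero blocks $\eta^2(\beta+2\sigma c\pi_q(s))>0$ and $z_+$. The terms with $h\in\Sigma_0$ have the required form when $\sigma=1$. When $\sigma=-1$, use the identity $-(U-1)^*(U-1)=(U+1)^*(U+1)-4$ for unitary $U$. What remains is a constant real symmetric matrix $\operatorname{diag}(\mu,z_-/2,\dots,z_-/2)+O(\eta)$, which is positive. Taking square roots gives coefficients that are continuous in $t$.

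For small $\eta$, the fiber $\mathcal G_i(k)$ has $p|\cL|$ eigenvalues in $I$, all within $O(\eta)$ of $\mu$. For $z\in I$, the Schur complement of the lower block in $\mathcal G_i-z$ is
\[
(\mu-z)\Bigl[1+\eta^2\sum_s(D_s-\mu)^{-1}(D_s-z)^{-1}\Bigr]+\sigma c\eta^2Y_q .
\]
The bracket lies between $1$ and $2$. By Lemma \ref{L:Y}, every eigenvalue $z\in I$ of $\mathcal G_i(k)$ therefore satisfies
\[
\sigma(z-\mu)\ge\tfrac12cc_0\eta^2\dist_\T(k,\cL q)^2,
\]
and $\mu$ is a simple eigenvalue when $k\in\cL q$.

Thus $\mathcal G^t=\bigoplus_i\mathcal G_i$ has the gaps $(\mu_{2j},\mu_{2j-1})$, and the edge $\mu_i$ is located at $q_i$. Apply Lemma \ref{L:gram}, and then Lemma \ref{L:exact} with $y_i=\sigma_i\mu_i$.
\end{proof}

\section{Does symmetry impose any hidden restriction?}\label{S:closure}

Put $R_\eps=(M_\eps+1)^{-1}$. We first list its evident properties.

\begin{definition}
An operator $R$ in $L^2(\R^3;\C^3)$ is \emph{admissible} if
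\begin{enumerate}
\item[(a)] $0\le R\le1$, and $R$ is the identity on gradients;
\item[(b)] $R$ commutes with complex conjugation and with all $U_g$;
\item[(c)] $R(k)$ is norm continuous for all $k$, and $R(k)P(k)$ is compact for $k\ne0$.
\end{enumerate}
\end{definition}

Every $R_\eps$ is admissible. Continuity holds because $\curl+ik\times$ is a bounded perturbation of $\curl$, and compactness follows from Rellich's theorem. The admissible operators form a norm closed set.

\begin{theorem}\label{T:closure}
The resolvents of $G$-crystals are norm dense in the set of admissible operators if and only if $G$ contains no reflection in a plane. In that case two-valued crystals suffice.
\end{theorem}

\begin{proof}
\emph{Groups without reflections.} Let $R$ be admissible. The field $e^{ik\cdot x}k$ is a gradient, so letting $k\to0$ along rays shows that $R(0)=1$ on constant fields. Fix $0<\theta<1$ and put $L=\theta/(1-\theta)$. Choose a radial $\chi\in C_0^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define
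\[
T=\theta R(1-\theta R)^{-1}-L(1-P)(1-\chi(-i\nabla)).
\]
This operator is real and $G$-invariant, its fibers are continuous, and $T(0)=L$ on constant fields. It equals $\theta R(1-\theta R)^{-1}$ on $\Ran P$ and $L\chi(-i\nabla)$ on gradients. So $T\ge0$, and its fibers are compact.

We claim that $T$ is a norm limit of models. Take a real orthonormal basis $u_1,u_2,\dots$ of the fields supported in a bounded fundamental domain of $G$. Let $F_m$ be the projection onto the closed span of all $U_gu_i$ with $i\le m$. Since the fibers of $T^{1/2}$ are compact and continuous, $T^{1/2}F_mT^{1/2}\to T$ in norm. Next put
\[
S=\int e^{i\xi\cdot x}\,T^{1/2}e^{-i\xi\cdot x}\,\omega(\xi)\,d\xi,
\]
where $\omega$ is a radial Schwartz probability density with compactly supported Fourier transform. The operator $S$ is real, self-adjoint and $G$-invariant, and its kernel vanishes far from the diagonal. Its fibers are averages of those of $T^{1/2}$, so $S\to T^{1/2}$ in norm as $\omega$ concentrates at $0$. Since $\cC=\R^3$, the operator $SF_mS$ is a model with generators $Su_i$. This proves the claim.

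By Proposition \ref{P:wires}, some sequence of two-valued crystals satisfies \eqref{E:two} with this $T$. On $\Ran P$ we have $R_\eps=1-(1+K_\eps)^{-1}$ and $\theta R=1-(1+T)^{-1}$. Lemma \ref{L:long} gives $\limsup\|R_{\eps_n}-R\|\le1/L+1-\theta$. Now let $\theta\to1$.

\emph{Groups with a reflection $s$.} Let $u$ be supported on one side of the mirror of $s$. We show that every $G$-crystal satisfies
\begin{equation}\label{E:RP}
\langle R_\eps u,U_su\rangle\ge0,
\end{equation}
which is a form of the reflection positivity of \cite{OS}. We use
\[
\langle R_\eps f,f\rangle=\max_H\Bigl(2\operatorname{Re}\langle f,H\rangle-\|H\|^2-\int\eps^{-1}|\curl H|^2\Bigr).
\]
For $f_-=u-U_su$ the maximizer satisfies $U_sH=-H$, so its tangential trace on the mirror vanishes. Changing its sign on the side opposite to $u$ therefore gives a competitor for $f_+=u+U_su$ with the same value. Hence $\langle R_\eps f_+,f_+\rangle\ge\langle R_\eps f_-,f_-\rangle$, which is \eqref{E:RP}. This inequality passes to limits.

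Now let $u$ be a real divergence-free field of norm $1$, supported inside one of the tetrahedra used to define $F$. It is orthogonal to gradients and to piecewise constant fields. So $Vf=\sum_gf(g)U_gu$ is an isometry with $QV=0$. By Lemma \ref{L:F}, the projection $R=Q+\frac12V(1-S_s)V^*$ is admissible. But $\langle Ru,U_su\rangle=-\frac12$, so $R$ is not a limit of resolvents.
\end{proof}

It is shown in \cite{HKSW} that generic edges at high symmetry points survive small perturbations of the coefficients. In the resolvent metric $\|R_\eps-R_{\eps'}\|$ the picture is the opposite.

\begin{corollary}
Let $G$ contain no reflection, and let $\Xi\subset\T$ be closed, nowhere dense and $\cL$-invariant, for instance the orbit of the boundary of a reduced zone.
\begin{enumerate}
\item[(a)] For each $j$, the $G$-crystals with $\max_\T\lambda_j>\max_\Xi\lambda_j$ form an open dense set in the resolvent metric. For $j\ge3$, so do those with $\min_\T\lambda_j<\min_\Xi\lambda_j$.
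\item[(b)] For any $0<a<b$ there is a two-valued $G$-crystal whose spectrum contains $[0,b]$, although no band function takes a value in $[a,b]$ on $\Xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
The eigenvalues $(1+\lambda_j(k))^{-1}$ of $R_\eps P(k)$ are Lipschitz in $R_\eps$. This gives openness in (a). By Theorem \ref{T:closure}, it also reduces the other claims to finding suitable admissible operators. Below, $f(k)\ge0$ is continuous, $\cL$-invariant and zero on $\Xi\cup\{0\}$.

For (a), fix $\eps$ and a small $\eta>0$. Choose $k_*\notin\Xi\cup\{0\}$ at which $\lambda_j$ is close enough to its maximum, and take $f\le\eta$ with $f(k_*)=\eta$. The admissible operator $R_\eps-fR_\eps(1-R_\eps)$ is $\eta$-close to $R_\eps$. Its $j$th band function is unchanged on $\Xi$ and exceeds the old maximum at $k_*$. For minima, which are positive when $j\ge3$, reverse the sign of the perturbation.

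For (b), take $f$ with $\max f>b$ and $R=(Q+f(1-P))/(1+f)$. Its first $\nu$ band functions equal $f$, and the others are infinite.
\end{proof}

\section{Final remarks}

\begin{itemize}
\item Non-regular points, including $k=0$, can be reached by folding. For large $n$, each $q\in\T$ has a lift that is regular for the group generated by $G$ and $n^{-1}\Lambda$. Applied to this group, Theorems \ref{T:scalar} and \ref{T:maxwell} give $G$-invariant operators whose edges are attained exactly on arbitrary prescribed orbits. These operators have a finer lattice of periods, and several folded bands may share an edge.

\item The edges constructed here are simple and non-degenerate. They therefore stay near the prescribed points under small $G$-invariant changes of $V$ or $\eps$ in $L^\infty$. So for every $G$ the boundary computation fails on a non-empty open set of coefficients.

\item Our crystals have very high contrast, and we make no claim at a fixed contrast. The potentials in Theorem \ref{T:scalar} differ from the two-valued ones proposed in \cite[Conjecture 5.1]{HKSW}, and we do not settle that particular asymptotic conjecture.

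\item Two questions remain open. Can the values $e_i$ be prescribed in Theorem \ref{T:scalar} for every $G$? When $G$ has reflections, is \eqref{E:RP} the only restriction missing from the definition of admissibility?
\end{itemize}

\end{document}
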